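\documentclass{amsart}
\usepackage{amssymb, enumerate}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\cO}{\mathcal{O}}
\newcommand{\cC}{\mathcal{C}}
\DeclareMathOperator{\Fil}{Fil}
\DeclareMathOperator{\gr}{gr}

\title{The Miyaoka--Yau inequality in characteristic $2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In odd characteristic $p$, a surface of nonnegative Kodaira dimension which lifts modulo $p^2$ satisfies $c_1^2\le 3c_2$, by a theorem of Langer. We prove the same inequality in characteristic $2$, where the known bound was $c_1^2\le 4c_2$. We also obtain its logarithmic form, and Bogomolov's inequality for semistable sheaves of rank $3$ on varieties which lift modulo $4$.
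\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the Chern numbers of surfaces in positive characteristic. Miyaoka \cite{Miyaoka} and Yau \cite{Yau} proved that a complex surface of general type satisfies $c_1^2\le 3c_2$. Nothing of this kind holds over an algebraically closed field $k$ of characteristic $p>0$: by a theorem of Urz\'ua \cite{Urzua}, every real number $x\ge 2$ is a limit of ratios $c_1^2/c_2$ of minimal surfaces of general type over $k$. Shepherd-Barron \cite{SB} raised the problem of proving the inequality for surfaces which lift to the ring $W_2(k)$ of Witt vectors of length two. Such a surface need not lift to characteristic zero \cite{Vakil}, so the complex case does not give the answer.

Langer \cite{LangerHiggs} solved the problem for $p\ge 3$, and he treated logarithmic surfaces in \cite{LangerLog}. For $p=2$ he obtained $c_1^2\le 4c_2$, and to our knowledge this bound has not been improved. Here we settle the remaining case.

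Let us explain where the restriction on $p$ comes from. As in the work of Simpson \cite{Simpson88}, the inequality $c_1^2\le 3c_2$ is Bogomolov's inequality $\Delta\ge 0$ for the Higgs bundle $\cO_X\oplus T_X$, where $\Delta=2rc_2-(r-1)c_1^2$ for a sheaf of rank $r$. Langer proved Bogomolov's inequality for semistable Higgs sheaves of rank $r\le p$ on liftable varieties. This bound on the rank cannot be raised: in \S\ref{sec:examples} we give a counterexample of rank $p+1$ for every $p$. However, $\cO_X\oplus T_X$ is graded with only two pieces, and we show that in characteristic $2$ this is enough.

We call a pair $(X,D)$ \emph{liftable} if $X$ is a smooth connected projective variety over $k$, $D$ is a simple normal crossings divisor, possibly empty, and the pair is the reduction of a smooth $W_2(k)$-scheme with a relative simple normal crossings divisor. We prove the following statement.

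\begin{theorem}\label{thm:main}
Let $k$ be an algebraically closed field of characteristic $2$ and let $(X,D)$ be a liftable pair of dimension $n\ge 2$.
\begin{enumerate}[\upshape (1)]
\item Let $H$ be an ample divisor. Let $E=E^1\oplus E^0$ be a torsion-free sheaf of rank $3$ with a Higgs field $\theta\colon E^1\to E^0\otimes\Omega^1_X(\log D)$. If $(E,\theta)$ is slope semistable with respect to $H$, then
$$
\bigl(3c_2(E)-c_1(E)^2\bigr)\cdot H^{n-2}\ge 0.
$$
In particular this holds for every slope semistable torsion-free sheaf of rank $3$.
\item If $n=2$ and $K_X+D$ is nef, then
$$
(K_X+D)^2\le 3c_2\bigl(\Omega^1_X(\log D)\bigr).
$$
\end{enumerate}
\end{theorem}

Both parts are sharp. We will see in \S\ref{sec:examples} that equality occurs in (2) with $K_X$ ample and $D=0$, and that Bogomolov's inequality fails for a semistable vector bundle of rank $4$ on a liftable surface in characteristic $2$. Together with Langer's theorem for odd $p$, part (2) answers Shepherd-Barron's question in every characteristic.

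\begin{corollary}\label{cor:main}
Let $X$ be a smooth projective surface of nonnegative Kodaira dimension over an algebraically closed field $k$ of positive characteristic. If $X$ lifts to $W_2(k)$, then $c_1(X)^2\le 3c_2(X)$.
\end{corollary}

Like Langer, we use the Higgs--de Rham flow of Lan, Sheng and Zuo \cite{LSZflow}, which is recalled in \S\ref{sec:ranktwo}. Each step multiplies $\Delta$ by $p^2$, so a flow with $\Delta<0$ cannot go on forever. For $p=2$ the difficulty is that a step may produce three graded pieces, and then the next step is not defined. We show in \S\ref{sec:nondegenerate} that a negative discriminant forces a nonzero Higgs field to be nondegenerate. In \S\ref{sec:filtrations} we use the $2$-curvature to show that a zero or nondegenerate Higgs field never produces an indecomposable system with three pieces.

\section{Bogomolov's inequality in rank $2$}\label{sec:ranktwo}

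In this section $k$ is algebraically closed of characteristic $p>0$, $(X,D)$ is a liftable pair of dimension $n\ge 2$, and $H$ is an ample divisor. The results are known and can be found in \cite{LangerHiggs,LangerLog}. We include the arguments because each of their steps is needed again in rank $3$.

We write $\Omega=\Omega^1_X(\log D)$, $T=\Omega^\vee$, and $F$ for the absolute Frobenius of $X$. For rational divisor classes $x,y$ we abbreviate $x\cdot y\cdot H^{n-2}$ to $xy$. For a torsion-free sheaf $E$ of rank $r>0$ we put
$$
\mu(E)=\frac{c_1(E)H}{r},\qquad
\Delta(E)=\bigl(2rc_2(E)-(r-1)c_1(E)^2\bigr)\cdot H^{n-2}\in\mathbb Z.
$$
We have $\Delta(F^*E)=p^2\Delta(E)$ and $\Delta(E^\vee)=\Delta(E^{\vee\vee})\le\Delta(E)$. In particular $\Delta(E)\ge 0$ if $r=1$. If $E$ has a filtration with torsion-free quotients $E_i$ of rank $r_i>0$, additivity of the Chern character gives
\begin{equation}\label{eq:additive}
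\frac{\Delta(E)}{r}=\sum_i\frac{\Delta(E_i)}{r_i}-\sum_i r_i\Bigl(\frac{c_1(E_i)}{r_i}-\frac{c_1(E)}{r}\Bigr)^2.
\end{equation}

By the Hodge index theorem, $xH=0$ implies $x^2\le 0$. Hence the positive cone
$$
\cC=\{x \mid x^2>0,\ xH>0\}
$$
has the following two properties, which we use freely. If $x^2>0$ and $xH\ge 0$, then $x\in\cC$. If $x\in\cC$, $y^2\ge 0$ and $yH\ge 0$, then $x+y\in\cC$.

\begin{definition}
A \emph{system} (of Hodge sheaves) is a torsion-free graded coherent sheaf $E=\bigoplus_i E^i$ with $\cO_X$-linear maps $\theta\colon E^i\to E^{i-1}\otimes\Omega$ such that $\theta\wedge\theta=0$.
\begin{enumerate}[\upshape (i)]
\item A \emph{subsystem} is a graded subsheaf $E'$ with $\theta(E')\subseteq E'\otimes\Omega$.
\item The system is \emph{semistable} if $\mu(E')\le\mu(E)$ for every nonzero subsystem $E'$.
\item The system is \emph{short} if, after a shift of the grading, $E=E^1\oplus E^0$. One of the two pieces may be zero.
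\end{enumerate}
\end{definition}

A system is semistable if and only if it is slope semistable as a Higgs sheaf, since the maximal destabilizing Higgs subsheaf is graded by its uniqueness. The dual of a semistable system is semistable. For a vector field $\xi$ we denote by $\theta_\xi$ the contraction of $\theta$ with $\xi$.

\begin{lemma}\label{lem:bounded}
For fixed $r$, the discriminants of the semistable systems of rank $r$ are bounded below.
\end{lemma}

\begin{proof}
Choose $t\ge 0$ such that $\Omega$ embeds in a direct sum of copies of $\cO_X(tH)$. Let $E$ be a semistable system, and let $E'$ be a nonzero proper term of the Harder--Narasimhan filtration of the underlying sheaf. Then $E'$ is graded and $\mu(E')>\mu(E)$, so $E'$ is not preserved by $\theta$. This gives a nonzero map $E'\to (E/E')(tH)$. Thus consecutive Harder--Narasimhan slopes differ by at most $tH^2$, and
$$
\mu_{\max}(E)-\mu_{\min}(E)\le (r-1)tH^2.
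$$

Set $L_{\max}=\lim_j p^{-j}\mu_{\max}(F^{j*}E)$, and define $L_{\min}$ in the same way. By \cite[Corollary 2.5]{LangerAnnals}, the differences $L_{\max}-\mu_{\max}(E)$ and $\mu_{\min}(E)-L_{\min}$ are bounded in terms of $X$, $H$ and $r$. By \cite[Theorem 5.1]{LangerAnnals}, every torsion-free sheaf satisfies
$$
H^2\,\Delta(E)+r^2\bigl(L_{\max}-\mu(E)\bigr)\bigl(\mu(E)-L_{\min}\bigr)\ge 0.
$$
The lemma follows.
\end{proof}

We next recall the inverse Cartier transform of Ogus and Vologodsky \cite{OV}, extended to pairs by Schepler \cite{Schepler}. We only need it for a short system $E$, and we use the explicit form of \cite{LSZtwist}.

Cover $X$ by affine open sets $U_\alpha$ on whose liftings there are Frobenius liftings $F_\alpha$ compatible with the divisor. By \cite[\S2 and \S4.2]{DI} we get $\cO$-linear maps $\zeta_\alpha=dF_\alpha/p\colon F^*\Omega\to\Omega$ on $U_\alpha$, and a cocycle of $\cO$-linear maps $h_{\alpha\beta}\colon F^*\Omega\to\cO$ on the intersections. For every local section $\omega$ of $\Omega$, the form $\zeta_\alpha(F^*\omega)$ is closed and
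$$
(\zeta_\alpha-\zeta_\beta)(F^*\omega)=d\bigl(h_{\alpha\beta}(F^*\omega)\bigr).
$$
Let $\nabla^{\mathrm{can}}$ be the canonical connection on $F^*E$. Since $E$ is short, the connections $\nabla^{\mathrm{can}}+\zeta_\alpha(F^*\theta)$ on $F^*E|_{U_\alpha}$ are integrable, and they are glued by the isomorphisms $1+h_{\alpha\beta}(F^*\theta)$. We obtain a torsion-free sheaf $V$ with an integrable logarithmic connection $\nabla$, which we denote by $C^{-1}(E)$. There is an exact sequence of sheaves with connection
\begin{equation}\label{eq:extension}
0\to (F^*E^0,\nabla^{\mathrm{can}})\to (V,\nabla)\to (F^*E^1,\nabla^{\mathrm{can}})\to 0.
\end{equation}

\begin{lemma}\label{lem:cartier}
Let $E$ be a short system and let $(V,\nabla)=C^{-1}(E)$.
\begin{enumerate}[\upshape (1)]
\item At the generic point of $X$, the $p$-curvature $\psi_\xi=\nabla_\xi^p-\nabla_{\xi^p}$ is the composite
$$
V\longrightarrow F^*E^1\xrightarrow{\,-F^*\theta_\xi\,}F^*E^0\longrightarrow V.
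$$
\item If $E$ is semistable, then $\mu(W)\le\mu(V)$ for every nonzero subsheaf $W\subseteq V$ preserved by $\nabla$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Take coordinates $t_1,\dots,t_n$ on an open subset of $U_\alpha\setminus D$, lift them, and write $F_\alpha^*t_i=t_i^p+pu_i$. Then $\zeta_\alpha(F^*dt_i)=t_i^{p-1}dt_i+du_i$. So $\nabla_{\partial_j}=\nabla^{\mathrm{can}}_{\partial_j}+A_j$, where
$$
A_j=t_j^{p-1}F^*\theta_{\partial_j}+\sum_i(\partial_ju_i)F^*\theta_{\partial_i}.
$$
The endomorphisms $F^*\theta_{\partial_i}$ commute with $\nabla^{\mathrm{can}}$, and the product of any two of them is zero. Hence $\psi_{\partial_j}=\partial_j^{p-1}(A_j)=-F^*\theta_{\partial_j}$. Both sides of the asserted formula are $p$-linear in $\xi$, so it holds for every $\xi$.

(2) The subsheaf $W\cap F^*E^0$ and the image of $W$ in $F^*E^1$ are preserved by $\nabla^{\mathrm{can}}$. By Cartier descent they agree at the generic point with $F^*W^0$ and $F^*W^1$, for saturated subsheaves $W^i\subseteq E^i$. Since $F$ is flat, $F^*W^i$ is saturated in $F^*E^i$, so they are contained in $F^*W^0$ and $F^*W^1$. The $p$-curvature preserves $W$, so $W^1\oplus W^0$ is a subsystem by (1). Therefore
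$$
\mu(W)\le p\,\mu(W^1\oplus W^0)\le p\,\mu(E)=\mu(V). \qedhere
$$
\end{proof}

A finite decreasing filtration of $V$ is \emph{transverse} if $\nabla(\Fil^i)\subseteq\Fil^{i-1}\otimes\Omega$ for all $i$. In this case $\nabla$ induces a Higgs field on $\gr V$. We need the following theorem \cite[Theorem 5.5]{LangerLie}, which goes back to Simpson \cite{Simpson10} for complex curves (see also \cite{LSZflow}): \emph{a torsion-free sheaf with an integrable logarithmic connection, semistable in the sense of Lemma \ref{lem:cartier}\textup{(2)}, has a transverse filtration such that $\gr V$ is a semistable system.} It holds in every rank and every characteristic.

If $E$ is a short semistable system, we call a semistable system $E'=\gr C^{-1}(E)$ obtained in this way a \emph{successor} of $E$. It has the same rank as $E$, and \eqref{eq:extension} gives
\begin{equation}\label{eq:successor}
\Delta(E')=p^2\Delta(E).
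\end{equation}

\begin{lemma}\label{lem:sum}
If a semistable system $E$ with $\Delta(E)<0$ is the direct sum of two nonzero subsystems, then one of them is semistable with negative discriminant.
\end{lemma}

\begin{proof}
Both summands are semistable of slope $\mu(E)$. So the squares in \eqref{eq:additive} are nonpositive, by the Hodge index theorem.
\end{proof}

Note that the nonzero pieces of an indecomposable system lie in consecutive degrees, and that $\theta$ is nonzero between any two consecutive ones.

\begin{proposition}[Langer]\label{prop:ranktwo}\leavevmode
\begin{enumerate}[\upshape (1)]
\item Every semistable system of rank at most $2$ has $\Delta\ge 0$.
\item If $A$ and $B$ are torsion-free of rank $1$ and there is a nonzero map $A\to B\otimes\Omega$, then $c_1(A)-c_1(B)\notin\cC$.
\item If $G$ is torsion-free of rank $2$ and $\Delta(G)<0$, there is a saturated subsheaf $A\subset G$ of rank $1$ with $c_1(A)-c_1(G/A)\in\cC$.
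\end{enumerate}
\end{proposition}

\begin{proof}
(1) The case of rank $1$ is clear. A semistable system of rank $2$ with $\Delta<0$ is indecomposable by Lemma \ref{lem:sum}, so it is short. We can then take successors indefinitely, and \eqref{eq:successor} contradicts Lemma \ref{lem:bounded}.

(2) Passing to double duals, we may suppose that $A$ and $B$ are line bundles. Put $x=c_1(A)-c_1(B)$. If $xH>0$, the short system $A\oplus B$ is semistable. Its discriminant is $-x^2$, so $x^2\le 0$ by (1).

(3) By (1) the sheaf $G$ is not semistable. Let $A$ be a saturated destabilizing subsheaf and put $x=c_1(A)-c_1(G/A)$. Then $xH>0$, and $x^2\ge-\Delta(G)>0$ by \eqref{eq:additive}.
\end{proof}

\section{Short systems of rank $3$ with negative discriminant}\label{sec:nondegenerate}

We keep the assumptions of \S\ref{sec:ranktwo}. In this section $E=M\oplus G$ is a short system with $M=E^1$ of rank $1$ and $G=E^0$ of rank $2$. We say that $E$ is \emph{nondegenerate} if the map $T\otimes M\to G$ induced by $\theta$ is generically surjective.

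We will consider several exact sequences
\begin{equation}\label{eq:AB}
0\to A\to G\to B\to 0
\end{equation}
with $A$ and $B$ torsion-free of rank $1$. For each of them we write
$$
m=c_1(M)-\tfrac13c_1(E),\qquad a=c_1(A)-\tfrac13c_1(E),\qquad b=c_1(B)-\tfrac13c_1(E),
$$
so that $m+a+b=0$.

\begin{lemma}\label{lem:squares}
Suppose that $\Delta(E)<0$. If $(m-b)^2\le 0$ then $a^2>0$, and if $(m-a)^2\le 0$ then $b^2>0$.
\end{lemma}

\begin{proof}
By \eqref{eq:additive} we have $m^2+a^2+b^2>0$. Since $m+a+b=0$,
$$
2(m^2+a^2+b^2)=(m-b)^2+3a^2=(m-a)^2+3b^2. \qedhere
$$
\end{proof}

\begin{proposition}\label{prop:nondegenerate}
If $E$ is semistable and $\Delta(E)<0$, then $E$ is nondegenerate.
\end{proposition}

\begin{proof}
Since $G$ is a subsystem, we have $mH\ge 0$.

We first prove that $\Delta(G)\ge 0$. If not, Proposition \ref{prop:ranktwo}(3) gives a sequence \eqref{eq:AB} with $a-b\in\cC$. As $A$ is a subsystem we have $aH\le 0$, and so $bH<0$. Thus $\mu(M\oplus A)>\mu(E)$, and $M\oplus A$ is not a subsystem. This means that $\theta$ induces a nonzero map $M\to B\otimes\Omega$, so $m-b\notin\cC$ by Proposition \ref{prop:ranktwo}(2). Since $(m-b)H>0$, we get $(m-b)^2\le 0$. Lemma \ref{lem:squares} now gives $a^2>0$, hence $-a\in\cC$. But then
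$$
m-b=2(a-b)+3(-a)\in\cC,
$$
which is a contradiction.

By \eqref{eq:additive} we have
$$
0>\tfrac13\Delta(E)\ge\tfrac12\Delta(G)-\tfrac32m^2.
$$
So $m^2>0$, and $m\in\cC$. In particular $\mu(M)>\mu(E)$, which forces $\theta\neq0$.

Suppose that $E$ is not nondegenerate. Then the image of $T\otimes M\to G$ has rank $1$. We take its saturation as the subsheaf $A$ in a new sequence \eqref{eq:AB}. The Higgs field is a nonzero map $M\to A\otimes\Omega$, so
$$
2m+b=m-a\notin\cC.
$$
Moreover $M\oplus A$ is a subsystem, so $bH\ge 0$. Hence $(m-a)H>0$, and therefore $(m-a)^2\le 0$. Lemma \ref{lem:squares} gives $b^2>0$, so $b\in\cC$. Since $m\in\cC$ we obtain $2m+b\in\cC$, again a contradiction.
\end{proof}

\section{Transverse filtrations in characteristic $2$}\label{sec:filtrations}

We now assume that $p=2$. The $p$-curvature then involves only two derivatives, so it detects the square of the Higgs field of any transverse filtration.

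\begin{proposition}\label{prop:nochain}
Let $E$ be a short system of rank $3$. Suppose that $\theta=0$, or that $E^1$ has rank $1$ and $E$ is nondegenerate. Let $\Fil$ be a transverse filtration of $V=C^{-1}(E)$ such that $\gr V$ is an indecomposable system. Then $\gr V$ is short.
\end{proposition}

\begin{proof}
Suppose the contrary. We work at the generic point, with vector spaces over $k(X)$. After shifting the indices, the filtration is a complete flag
$$
V=\Fil^0\supsetneq\Fil^1\supsetneq\Fil^2\supsetneq 0,
$$
and both components of the Higgs field of $\gr V$ are nonzero. Choose a vector $e$ spanning $\Fil^2=\gr^2V$, and bases of $\gr^1V$ and $\gr^0V$. For $i=1,2$, the map $\gr^iV\to\gr^{i-1}V\otimes\Omega$ is given by a nonzero rational $1$-form $\omega_i$. Fix a rational vector field $\eta$ with $\omega_1(\eta)\omega_2(\eta)\neq 0$.

The operator $\nabla_\eta$ sends $\Fil^2\setminus\{0\}$ into $\Fil^1\setminus\Fil^2$, and it sends $\Fil^1\setminus\Fil^2$ outside $\Fil^1$. So $\Fil^1$ contains no nonzero subspace preserved by $\nabla$.

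Let $\xi$ be any rational vector field. We have $\psi_\xi(e)=\nabla_\xi^2e-\nabla_{\xi^2}e$, and $\nabla_{\xi^2}e\in\Fil^1$ by transversality. Therefore, in the chosen basis of $\gr^0V$,
\begin{equation}\label{eq:symbol}
\psi_\xi(e)\bmod\Fil^1=\omega_1(\xi)\,\omega_2(\xi).
\end{equation}
In particular $\psi_\eta(e)\neq 0$. By Lemma \ref{lem:cartier}(1), this implies that $\theta\neq 0$ and that $e$ has nonzero image in $F^*E^1$. Thus $E^1$ has rank $1$, the system $E$ is nondegenerate, and the image of $e$ spans $F^*E^1$.

By the same lemma, $\psi_\xi(e)$ spans the subspace $F^*(\theta_\xi(E^1))$ of $F^*E^0$. This subspace is preserved by $\nabla$, because $\nabla$ restricts to $\nabla^{\mathrm{can}}$ on $F^*E^0$. If $\omega_1(\xi)=0$, it is contained in $\Fil^1$ by \eqref{eq:symbol}, so it is zero. Hence $\theta_\xi=0$ for all $\xi$ in the hyperplane $\ker\omega_1$. The map $T\otimes E^1\to E^0$ then has rank at most $1$, contrary to nondegeneracy.
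\end{proof}

\section{Proof of the Theorem}\label{sec:proof}

We begin with (1). Suppose that there is a short semistable system of rank $3$ with negative discriminant. By Lemma \ref{lem:bounded} we can choose one, $E$, for which the integer $\Delta(E)$ is minimal. The dual system is short and semistable, its piece of degree $1$ is $(E^0)^\vee$, and $\Delta(E^\vee)\le\Delta(E)$. So we may suppose that $E^1$ does not have rank $2$. If $E^1$ has rank $0$ or $3$, then $\theta=0$. If it has rank $1$, then $E$ is nondegenerate by Proposition \ref{prop:nondegenerate}.

Let $E'$ be a successor of $E$. It is semistable of rank $3$, and
$$
\Delta(E')=4\Delta(E)<\Delta(E)<0.
$$
By Lemma \ref{lem:sum} and Proposition \ref{prop:ranktwo}(1), it is indecomposable. By Proposition \ref{prop:nochain} it is short. This contradicts the choice of $E$, and proves (1).

We now prove (2). Fix an ample divisor $H$ and put $\kappa=K_X+D$. Let $E=M\oplus G$ with $M=\cO_X$ and $G=T$, and let $\theta\colon\cO_X\to T\otimes\Omega$ correspond to the identity of $T$. Then
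$$
\Delta(E)=6c_2(\Omega)-2\kappa^2,\qquad \mu(E)=-\tfrac13\kappa H.
$$
Suppose that $\Delta(E)<0$. By (1) there is a subsystem of slope greater than $\mu(E)$. It cannot have rank $3$. So its piece of degree $1$ is zero, that is, it is a subsheaf of $T$. A subsheaf of $T$ of rank $2$ has slope at most $-\frac12\kappa H\le\mu(E)$. Hence the destabilizing subsystem has rank $1$. Let $A$ be its saturation in $T$, and put $B=T/A$.

In the notation of \S\ref{sec:nondegenerate}, we have $aH>0$, and $m=\kappa/3$ is nef. The induced map $\cO_X\to B\otimes\Omega$ is nonzero, so Proposition \ref{prop:ranktwo}(2) gives
$$
2m+a=m-b\notin\cC.
$$
As $(m-b)H>0$, we have $(m-b)^2\le 0$. Lemma \ref{lem:squares} gives $a^2>0$, so $a\in\cC$. Since $m$ is nef, it follows that $2m+a\in\cC$. This contradiction proves (2). \qed

\begin{proof}[Proof of Corollary \ref{cor:main}]
For $p\ge 3$ the statement is proved in \cite{LangerHiggs}. Let $p=2$ and let $f\colon X\to X_0$ be the morphism to the minimal model. We have $f_*\cO_X=\cO_{X_0}$ and $R^1f_*\cO_X=0$. So the direct image of the structure sheaf of a lifting of $X$ defines a lifting of $X_0$ to $W_2(k)$ (see \cite[Theorem 3.1]{CvS}). Since $K_{X_0}$ is nef, the Theorem gives
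$$
c_1(X)^2\le c_1(X_0)^2\le 3c_2(X_0)\le 3c_2(X). \qedhere
$$
\end{proof}

\section{Some semistable systems with negative discriminant}\label{sec:examples}

Part (1) of the Theorem assumes that the system is short and that it has rank $3$. In this section we show that neither assumption can be removed, even on surfaces which lift to $W(k)$. We take $k=\overline{\mathbb F}_p$.

The first example uses Hilbert modular surfaces at an inert prime. The unusual positivity of the cotangent bundle of such reductions was observed by Ekedahl, Shepherd-Barron and Taylor, and by Langer (see \cite{LangerGeneric}).

\begin{proposition}
For every prime $p$ there is a smooth projective surface over $k$ which lifts to $W(k)$ and carries a semistable system of rank $p+1$, with $D=0$, whose discriminant is negative.
\end{proposition}

\begin{proof}
Choose a real quadratic field in which $p$ is inert, and a level $\ge 3$ prime to $p$. Take a connected component of a smooth projective toroidal compactification of the Hilbert modular surface over $W(k)$, with simple normal crossings boundary \cite{Rapoport}. Let $(X,D)$ be its special fibre. The Hodge bundle is a sum of two line bundles $L_1$ and $L_2$, with classes $\lambda_1$ and $\lambda_2$. We use three standard facts.
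\begin{enumerate}[\upshape (i)]
\item The Kodaira--Spencer map is an isomorphism $L_1^{2}\oplus L_2^{2}\simeq\Omega^1_X(\log D)$.
\item We have $\lambda_1^2=\lambda_2^2=0$ and $\lambda_1\lambda_2>0$. This is the proportionality theorem \cite{Mumford}, applied to the generic fibre.
\item The partial Hasse invariants are nonzero sections of $L_1^p\otimes L_2^{-1}$ and $L_2^p\otimes L_1^{-1}$ on $X$ \cite{Goren,AG}.
\end{enumerate}
Let $H$ be any ample divisor. By (iii) the class $(p^2-1)\lambda_1=p(p\lambda_1-\lambda_2)+(p\lambda_2-\lambda_1)$ is effective, and by (ii) it is not numerically trivial. So $\lambda_1H>0$, and likewise $\lambda_2H>0$.

Put $N=L_1^2\subset\Omega^1_X(\log D)$ and $Z=L_1^p\otimes L_2^{-1}$, and denote their classes by $\nu$ and $z$. Let
$$
E^0=Z,\qquad E^i=N^{i}\quad (1\le i\le p).
$$
We define $E^i\to E^{i-1}\otimes N$ to be the identity for $i\ge 2$, and multiplication by the partial Hasse invariant for $i=1$. These maps take values in the line bundle $N$, so $\theta\wedge\theta=0$ and we get a logarithmic system $E$ of rank $p+1$.

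Its nonzero proper saturated subsystems are the sums $E^{\le j}=E^0\oplus\dots\oplus E^j$ with $0\le j<p$. We have $\mu(E^{\le j})=\frac j2\nu H+\frac1{j+1}zH$, and so
\begin{equation}\label{eq:stable}
\mu(E)-\mu(E^{\le j})=(p-j)\Bigl(\frac{\nu H}{2}-\frac{zH}{(j+1)(p+1)}\Bigr)>0,
\end{equation}
because $\nu H=2\lambda_1H$ and $zH<p\lambda_1H$. Thus $E$ is semistable. On the other hand, by (ii),
\begin{equation}\label{eq:negative}
\Delta(E)=-\sum_{i<j}\bigl(c_1(E^j)-c_1(E^i)\bigr)^2
=-\sum_{j=1}^p\bigl((2j-p)\lambda_1+\lambda_2\bigr)^2=-2p\,\lambda_1\lambda_2<0.
\end{equation}

It remains to remove the boundary. Let $s$ be a positive integer prime to $p$. We perform Kawamata's covering construction \cite[3.19]{EV} over $W(k)$, with auxiliary divisors which are general on the special fibre. This gives a finite surjective morphism $f\colon X'\to X$ from a smooth projective surface which lifts to $W(k)$, such that $f^*D=sD'$ with $D'$ a simple normal crossings divisor, and $f$ is generically \'etale. The line bundle $N'=f^*N\otimes\cO_{X'}(-D')$ embeds in $\Omega^1_{X'}$, and its class is $f^*(\nu-D/s)$.

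We repeat the construction with $N'$, $f^*Z$ and $f^*H$. Up to the factor $\deg f$, the slopes and the discriminant are obtained from the previous ones by replacing $\nu$ with $\nu-D/s$. So the strict inequalities \eqref{eq:stable} and \eqref{eq:negative} still hold for large $s$.
\end{proof}

The second example is a Frobenius direct image. Its semistability is a special case of the results of Sun \cite{Sun}, and we check it directly.

\begin{proposition}
Let $p=2$. There is a smooth projective surface $X$ over $k$ which lifts to $W(k)$, has ample canonical class, and satisfies $c_1^2=3c_2$. On this surface the rank $4$ bundle $F_*\cO_X$ is semistable with respect to $K_X$ and has negative discriminant.
\end{proposition}

\begin{proof}
We take Hirzebruch's $(\mathbb Z/5)^5$-cover of the del Pezzo surface $S$ of degree $5$, branched along the ten lines \cite{Hirzebruch}. These lines form a relative simple normal crossings divisor over $\mathbb Z$ and $5$ is invertible in $W(k)$, so the cover is smooth over $W(k)$. The canonical class $K$ of its special fibre $X$ is the pull-back of $-\frac35K_S$. We have $K^2=9\cdot5^4$ and $c_2=3\cdot 5^4$.

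Let $H=K$ and $D=0$. If $N\subset\Omega$ is a saturated line bundle with $NK>0$, then $N^2\le 0$ by Proposition \ref{prop:ranktwo}(2). Since $c_2\ge N(K-N)$, we get $NK\le c_2<K^2/2$. So $\Omega$ is semistable.

The sheaf $F^*F_*\cO_X=\cO_X\otimes_{\cO_X^2}\cO_X$ is filtered by the powers of the ideal of the diagonal, and this filtration is transverse for $\nabla^{\mathrm{can}}$. The graded system is $\Lambda^2\Omega\oplus\Omega\oplus\cO_X$, with $\theta_\xi$ given by contraction with $\xi$. Its slope is $K^2/2$. A subsystem with nonzero piece of degree $2$ has rank $4$. Any other subsystem is contained in $\Omega\oplus\cO_X$, so it has slope at most $K^2/2$. Hence the graded system is semistable.

A subsheaf $W\subseteq F_*\cO_X$ gives a subsystem $\gr F^*W$ of slope $2\mu(W)$, so $F_*\cO_X$ is semistable too. Finally, by \eqref{eq:additive},
$$
\Delta(F_*\cO_X)=\tfrac14\Delta(\Lambda^2\Omega\oplus\Omega\oplus\cO_X)=2c_2-K^2=-c_2<0. \qedhere
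$$
\end{proof}

\begin{remark}
Over $\mathbb C$, Bogomolov's lemma says that no line bundle contained in $\Omega$ is big, and Miyaoka's proof relies on it. The lemma is false for liftable pairs: the bundle $N=L_1^2$ above is big, since $(p+1)\lambda_1=(\lambda_1+\lambda_2)+z$ with $\lambda_1+\lambda_2\in\cC$ and $z$ effective. This is why \S\ref{sec:nondegenerate} and \S\ref{sec:proof} use only the numerical statement of Proposition \ref{prop:ranktwo}(2).
\end{remark}

\end{document}
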